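\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sG}{\mathrm{sG}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lims}{\operatorname{lim}_{*}}

\begin{document}
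\title{A short construction of the massless sine-Gordon model\\
with logarithmic correlations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We give a short, self-contained proof of Vihko's theorems on the finite-volume
sine-Gordon model with a logarithmically correlated reference field on $\R^d$.
For every $d\ge1$ and $0<\beta<2\pi(d+1)$, with or without a mass, the
renormalized partition function converges to an entire function of the coupling
$z$, and the field and its charge and gradient correlation functions exist for
all real $z$. One induction, the same in all dimensions, bounds the Mayer
coefficients below a small length scale. The remaining scales are handled by
H\"older's inequality, and the prescribed counterterms are recovered from
finitely many Taylor coefficients. In particular, no estimate on large-scale
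cumulants or on derivatives in the mass is needed.
\end{abstract}

\section{Introduction}

The sine-Gordon model on a compact set $\Lambda\subset\R^d$ is the formal
perturbation
\begin{equation}
\Zc^{-1}\exp\Big(2z\int_\Lambda\cos(\sqrt\beta\,\vp(x))\dd x\Big)\,\nu(\mathrm d\vp),
\qquad \beta>0,\quad z\in\R,
\end{equation}
of the law $\nu$ of a logarithmically correlated Gaussian field. Expanded in
$z$, the constant $\Zc$ becomes the partition function of a gas of charges
$\pm1$ with logarithmic interaction. Once $\beta\ge2\pi d$, neutral groups of
nearby charges make terms of this expansion infinite, and counterterms are
required.

Vihko \cite{Vi26} renormalized the massive and massless models for
$\beta<2\pi(d+1)$ and all real $z$, extending the two-dimensional construction
of Bauerschmidt and Webb \cite{BW24}. In this article we give a much shorter
proof of the three main theorems of \cite{Vi26}. Every estimate is proved here.
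Beyond basic facts on Gaussian variables, cumulants and holomorphic functions,
we quote only Minlos' theorem.

We keep the regularization of \cite{Vi26}. For $m,\eps>0$, let $\E_{m,\eps}$ be
the expectation for the smooth centered Gaussian field $\vp$ on $\R^d$ with
covariance $K_\eps^m(x-y)$, where
\begin{equation}
K_\eps^m(x):=\int_{\eps^2}^\infty e^{-m^2s-|x|^2/(4s)}\frac{\mathrm ds}{4\pi s}.
\end{equation}
Put $\X:=\R^d\times\{-1,1\}$. For bounded, compactly supported
$\eta\colon\X\to\C$, written $\eta\in L_c^\infty(\X)$, the smeared charge is the
bounded random variable
\begin{equation}
O(\eta):=\eps^{-\frac{\beta}{4\pi}}\sum_{\sigma=\pm1}\int
\eta(x,\sigma)\,e^{i\sigma\sqrt\beta\vp(x)}\dd x .
\end{equation}
Functions on $\R^d$, such as $\one_\Lambda$, are also viewed as functions on
$\X$. The regularized partition function and expectation are
\begin{equation}
\Zc_0(z|m,\eps):=\E_{m,\eps}\big[e^{zO(\one_\Lambda)}\big],\qquad
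\E_{\sG(z|m,\eps)}[F]:=\frac{\E_{m,\eps}\big[F\,e^{zO(\one_\Lambda)}\big]}{\Zc_0(z|m,\eps)} .
\end{equation}

\subsection{Main results}

Throughout, $d\ge1$, $\Lambda\subset\R^d$ is compact, and
\[
0<\beta<2\pi(d+1).
\]
For $d=1$ this is the whole subcritical range. Put $\beta_0:=0$ and
$\beta_n:=(1-1/n)4\pi d$, and let $N\ge0$ be the even integer with
$\beta_N\le\beta<\beta_{N+2}$. We write $\E^T$ of a product for the joint
cumulant of its factors. With $O^\pm:=O(\one_{\Lambda\times\{\pm1\}})$, the
renormalized partition function is
\begin{equation}\label{eq:ZR}
\Zc_R(z|m,\eps):=\Zc_0(z|m,\eps)\,
\exp\Big(-\sum_{j=1}^{N/2}\frac{z^{2j}}{(j!)^2}\,
\E^T_{m,\eps}\big[(O^+)^j(O^-)^j\big]\Big).
\end{equation}
By multilinearity, and because there are $\binom{2j}{j}$ neutral choices of $2j$
signs, these are exactly the counterterms of \cite{Vi26}.

Let $f_1,\dots,f_n\in L_c^\infty(\X)$ and $g_1,\dots,g_k\in C_c^\infty(\R^d)$,
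and let $D_1,\dots,D_k$ be first-order partial derivatives. With
$\vp(g):=\int\vp g$ and $(D\vp)(g):=-\vp(Dg)$, the truncated charge and gradient
correlation functions are
\begin{equation}
\Cc^{n,k}(z|m,\eps):=\E^T_{\sG(z|m,\eps)}
\Big[\prod_{j=1}^nO(f_j)\prod_{l=1}^k(D_l\vp)(g_l)\Big].
\end{equation}

Fix $m_*\in[0,\infty)$. We write $\lims$ for the joint limit
$(m,\eps)\to(m_*,0)$ through positive values. The massless model is the case
$m_*=0$.

\begin{maintheorem}[Renormalizability of the partition function]\label{thm:A}
The limit $\Zc_R(z|m_*):=\lims\Zc_R(z|m,\eps)$ exists locally uniformly in
$z\in\C$. It is entire, strictly positive on $\R$, and even if $m_*=0$.
\end{maintheorem}

\begin{maintheorem}[Existence of the correlation functions]\label{thm:B}
Let $n,k\ge0$. Assume that $n>N$, or that $k\ge1$, or that $n=N\ge2$ and the
supports of the $f_j$ have pairwise disjoint projections to $\R^d$. Then:
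\begin{enumerate}
\item The limit $\Cc^{n,k}(z|m_*):=\lims\Cc^{n,k}(z|m,\eps)$ exists and is
finite for every $z\in\R$.
\item It extends analytically to the neighborhood
$\Omega:=\{z\in\C:\Zc_R(z|m_*)\ne0\}$ of $\R$.
\item For every $q\ge0$ the limit below exists, and
\[
\frac{\mathrm d^q}{\mathrm dz^q}\Big|_{z=0}\Cc^{n,k}(z|m_*)
=\lims\E^T_{m,\eps}\Big[(O^++O^-)^q\prod_{j=1}^nO(f_j)\prod_{l=1}^k(D_l\vp)(g_l)\Big].
\]
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Existence of the field]\label{thm:C}
Let $z\in\R$ and $f\in C_c^\infty(\R^d)$, with $\int f=0$ if $m_*=0$. Then
\[
L_z(wf):=\lims\E_{\sG(z|m,\eps)}\big[e^{w\vp(f)}\big]
\]
exists and is entire in $w\in\C$. If $m_*=0$, it is even in $z$. On real test
functions, $f\mapsto L_z(if)$ is the characteristic functional of a probability
measure on $\Dc'(\R^d)$ if $m_*>0$, and on $\Dc'(\R^d)/\R$ if $m_*=0$.
\end{maintheorem}

\begin{remark}
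These statements contain the three main theorems of \cite{Vi26}. The limit
$\eps\to0$ at a fixed mass is obtained by taking $m=m_*>0$. Since these inner
limits exist, $\lim_{m\to0}\lim_{\eps\to0}$ exists and equals the joint limit
with $m_*=0$. Restricting to test functions in $\Dc(\Lambda)$ gives the measures
on $\Dc'(\Lambda)$ and $\Dc'(\Lambda)/\R$. The joint limit, and the case $n=N$
of Theorem~\ref{thm:B} in dimension one, are small additions.
\end{remark}

\subsection{Strategy of the proofs and main simplifications}

As in \cite{BW24,Vi26}, we integrate out the scales below a small length $r$
with the Mayer expansion of Brydges and Kennedy \cite{BK87}, and we treat linear
observables by a Cameron--Martin shift. As in \cite{Vi26}, we weight neutral
configurations by the Wasserstein distance between their positive and negative
charges, an idea of Lacoin, Rhodes and Vargas \cite{LRV23}. The proof becomes
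short through the following changes.
\begin{itemize}
\item \emph{The expansion is never continued beyond the scale $r$.} We subtract
the neutral terms produced below $r$, instead of those in \eqref{eq:ZR}, and
prove that the resulting partition function $Y$ converges. The two subtractions
differ by finitely many Taylor coefficients of $\log Y$, and these converge
automatically. This removes the comparison of cumulants at finite and infinite
scale in \cite[Section~2]{Vi26}, together with the mass derivatives and error
estimates that it requires when $d=1$.

\item \emph{One induction covers all dimensions.} The Onsager inequality is used
with the decay exponent $\min(1,\beta/4\pi)$, which is valid for every $\beta$.
Orders two and three then need no separate calculation when $d\ge2$. The
interaction between two configurations is bounded by Young's inequality.

\item \emph{The large scales need only Gaussian moments.} H\"older's inequality
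gives one summable majorant for the whole expansion of $Y$, uniformly in the
mass. It replaces Dudley's theorem, the Borell--TIS inequality and the explicit
formulas for the Taylor coefficients of $\Zc_R$.

\item \emph{The subtracted terms do not depend on the shift.} All correlation
functions therefore follow from one identity. Those of the free field come out
as a consequence and need no separate analysis.
\end{itemize}
Section~\ref{sec:potential} treats the small scales, Section~\ref{sec:partition}
proves Theorem~\ref{thm:A}, and Section~\ref{sec:correlations} proves
Theorems~\ref{thm:B} and~\ref{thm:C}. Two appendices record elementary facts on
cumulants and on the free covariance.

\subsection{Earlier results}

For $d=2$, Fr\"ohlich \cite{Fr76} treated $\beta<4\pi$, and ultraviolet stability
up to $8\pi$ was obtained in the series of works from \cite{BGN82} to
\cite{NRS86}. The flow equation for Mayer coefficients is due to Brydges and
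Kennedy \cite{BK87}. Bauerschmidt and Bodineau \cite{BB21} controlled it for
$\beta<6\pi$, and Bauerschmidt and Webb \cite{BW24} used it in that range to
construct the massless model with its correlation functions. For $d=1$, Lacoin,
Rhodes and Vargas \cite{LRV23} constructed the model for $\beta<4\pi$ and real
$z$ by a martingale method. The closest work is \cite{Vi26}, where the theorems
above were first proved for all $d$.

More recent work in two dimensions goes beyond $6\pi$. Meyer \cite{Me26}
constructs the massive measure for $\beta<48\pi/7$. Bonnefont, Rajam\"aki and
Vargas \cite{BRV26} construct the measure for $\beta<8\pi$ and a broad class of
covariances, leaving the correlation functions to later work. Radu \cite{Ra26}
proves a logarithmic Sobolev inequality for $\beta<8\pi$. These results concern
real coupling and use finer cancellations than we need. We do not enlarge the
range of $\beta$ in \cite{Vi26}.

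\subsection{Notation}

We always assume $m>0$ and $m_*/2\le m\le m_*+1$. Constants $C$ never depend on
$m$ or $\eps$, and may change from line to line. Put
\[
b:=\frac{\beta}{4\pi},\qquad \delta:=d-b>0,\qquad \kappa:=\min(1,b).
\]
The definition of $N$ and the assumption $2b<d+1$ give
\begin{equation}\label{eq:exponents}
(N+2)\delta-d>0,\qquad 2\delta-d+\kappa=\min(d+1-2b,\,d-b)>0 .
\end{equation}

A \emph{configuration} is a point $\xi=(x_j,\sigma_j)_{j\in[n]}\in\X^n$, where
$[n]:=\{1,\dots,n\}$ and $n\ge1$. We write $|\xi|:=n$, and $\xi_I$ for the part
of $\xi$ indexed by $I\subset[n]$. For functions $\theta$ on $\R^d$ and $\eta$
on $\X$, and functions $F$ of configurations, set
\[
\xi(\theta):=\sum_j\sigma_j\theta(x_j),\qquad
\eta^\xi:=\prod_j\eta(x_j,\sigma_j),\qquad
\int F\dd\xi:=\sum_{n\ge1}\frac1{n!}\sum_{\sigma\in\{\pm1\}^n}\int_{\R^{nd}}F\dd x .
\]
We call $\xi$ \emph{neutral} if its total charge $\xi(1)$ vanishes.

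\section{The renormalized potential}\label{sec:potential}

In this section constants depend only on $d$, $\beta$ and $m_*$. Let
$G_u(x):=e^{-m^2u^2-|x|^2/(4u^2)}$. The substitution $s=u^2$ gives
$\beta K_\eps^m=2b\int_\eps^\infty G_u\dd u/u$. Hence, for $r>\eps$, the field
$\sqrt\beta\vp$ has the law of $\zeta+\psi$, where $\zeta$ and $\psi$ are
independent smooth centered Gaussian fields with covariances
$2b\int_\eps^rG_u\dd u/u$ and $2b\int_r^\infty G_u\dd u/u$. Define
\begin{equation}
\langle\xi,\xi'\rangle_u:=\sum_{j,l}\sigma_j\sigma_l'\,G_u(x_j-x_l'),\qquad
\Ec_{s,r}(\xi):=b\int_s^r\langle\xi,\xi\rangle_u\frac{\mathrm du}{u}.
\end{equation}
We write $\langle\cdot,\cdot\rangle_u^0$ for the same bracket with $m=0$. As
$G_u$ is positive definite, $\langle\xi,\xi\rangle_u\ge0$. Moreover
$\E e^{i\xi(\zeta)}=e^{-\Ec_{\eps,r}(\xi)}$ and
$\E e^{i\xi(\psi)}=e^{-\Ec_{r,\infty}(\xi)}$.

The \emph{Mayer coefficient} $U_r(\xi)$ is the joint cumulant of the variables
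$\eps^{-b}e^{i\sigma_j\zeta(x_j)}$, $j\in[n]$. It is determined recursively by
\begin{equation}\label{eq:moments}
\eps^{-nb}e^{-\Ec_{\eps,r}(\xi)}=\sum_{\pi}\prod_{B\in\pi}U_r(\xi_B),
\end{equation}
where $\pi$ runs over the partitions of $[n]$. Thus $U_r$ is real, symmetric,
translation invariant, and unchanged when all signs are reversed. For fixed
$\eps$ it is bounded on each $\X^n$. Put
\[
\bar U_r(\xi):=\sup\big\{|U_r(\xi)|:\ 0<\eps<r,\ m\big\}\in[0,\infty].
\]
This is lower semicontinuous in $(r,\xi)$, hence measurable.

If $\xi$ is neutral and $|\xi|\le N$, put $\chi(\xi):=1$, and let $W(\xi)$ be the
least total length of a matching of its positive charges with its negative ones.
For all other $\xi$, put $\chi(\xi):=0$ and $W(\xi):=\infty$. Our weight is
\begin{equation}
H_r(\xi):=\min\big(|\xi|,\,W(\xi)/r\big),
\end{equation}
and we use the convention $0\cdot\infty=0$. The main result of the section is
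the following.

\begin{theorem}\label{thm:mayer}
For every $R\ge1$ there is $r=r(R)\in(0,1]$ such that the following hold for
every compact $K\subset\R^d$.
\begin{enumerate}
\item $M:=\int(Re^R\one_K)^\xi\,H_r(\xi)\,\bar U_r(\xi)\dd\xi<\infty$.
\item If $\eps<r$, $|\eta|\le R\one_K$, and $\theta\colon\R^d\to\C$ is continuous
with $|\operatorname{Im}\theta|\le R$, then
\begin{equation}\label{eq:mayer}
\E\exp\Big(\eps^{-b}\sum_\sigma\int\eta(x,\sigma)e^{i\sigma(\zeta+\theta)(x)}\dd x\Big)
=\exp\Big(\int\eta^\xi e^{i\xi(\theta)}U_r(\xi)\dd\xi\Big),
\end{equation}
and the integral on the right converges absolutely.
\item $\lims U_r(\xi)$ exists whenever the points of $\xi$ are distinct.
\end{enumerate}
\end{theorem}

The exponent on the right of \eqref{eq:mayer} is, up to sign, the renormalized
potential. To bound it, define for translation invariant $F\ge0$
\[
\|F\|_n:=\frac1{n!}\sum_{\sigma\in\{\pm1\}^n}\int_{\R^{(n-1)d}}
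F\big|_{x_1=0}\dd x_2\cdots\mathrm dx_n ,
\]
with no integration when $n=1$.

\begin{proposition}\label{prop:bound}
There is $C_0$ such that $\|H_r\bar U_r\|_n\le C_0^n\,r^{n\delta-d}$ for all
$n\ge1$ and $0<r\le1$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:mayer}}

Choose $r\le1$ with $C_0Re^Rr^\delta\le1/2$. By translation invariance and
Proposition~\ref{prop:bound},
\[
M\le|K|\,r^{-d}\sum_{n\ge1}(C_0Re^Rr^\delta)^n\le|K|\,r^{-d}.
\]

For the second claim, the terms of the integral with $|\xi|\le N$ are finite
because $U_r$ is bounded. The others have $H_r\ge1$ and are controlled by $M$.
The exponent on the left of \eqref{eq:mayer} is a bounded random variable, so we
may expand the exponential and obtain
$1+\int\eta^\xi e^{i\xi(\theta)}\eps^{-|\xi|b}e^{-\Ec_{\eps,r}(\xi)}\dd\xi$.
By \eqref{eq:moments} and the exponential formula \eqref{eq:expformula}, this
equals the right side.

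For the third claim, separating the diagonal terms shows that the left side of
\eqref{eq:moments} is
\begin{equation}\label{eq:explicit}
r^{-nb}\exp\Big(nb\int_\eps^r(1-e^{-m^2u^2})\frac{\mathrm du}{u}
-2b\sum_{j<l}\sigma_j\sigma_l\int_\eps^rG_u(x_j-x_l)\frac{\mathrm du}{u}\Big).
\end{equation}
At distinct points this converges by dominated convergence. Cumulants are
polynomials in moments, so they converge too. \qed

\subsection{Proof of Proposition \ref{prop:bound}}

We need a recursion for $U_r$ and one estimate for each of the two kernels that
appear in it.

\subsubsection{The Brydges--Kennedy recursion}

The next lemma is from \cite{BK87}. We include its proof.

\begin{lemma}\label{lem:recursion}
For $n=|\xi|\ge2$ and $r>\eps$,
\begin{equation}\label{eq:recursion}
U_r(\xi)=-b\int_\eps^re^{-\Ec_{s,r}(\xi)}\sum_{\emptyset\ne I\subsetneq[n]}
\langle\xi_I,\xi_{I^c}\rangle_s\,U_s(\xi_I)\,U_s(\xi_{I^c})\frac{\mathrm ds}{s}.
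\end{equation}
\end{lemma}

\begin{proof}
Define $\tilde U_r(\xi):=\eps^{-b}e^{-\Ec_{\eps,r}(\xi)}$ for $n=1$, and define
$\tilde U$ by the recursion \eqref{eq:recursion} for $n\ge2$. Then
\[
r\partial_r\tilde U_r(\xi)=-b\langle\xi,\xi\rangle_r\tilde U_r(\xi)
-b\sum_{\emptyset\ne I\subsetneq[n]}\langle\xi_I,\xi_{I^c}\rangle_r\,
\tilde U_r(\xi_I)\,\tilde U_r(\xi_{I^c}).
\]
Differentiate $F_r:=\sum_\pi\prod_{B\in\pi}\tilde U_r(\xi_B)$. The second term
above splits a block into an ordered pair of blocks. Collecting terms according
to the resulting partition gives
\[
r\partial_rF_r=-b\sum_\pi\Big(\sum_{B,B'\in\pi}\langle\xi_B,\xi_{B'}\rangle_r\Big)
\prod_{B\in\pi}\tilde U_r(\xi_B)=-b\langle\xi,\xi\rangle_rF_r .
\]
Since $F_\eps=\eps^{-nb}$, the functions $\tilde U$ satisfy \eqref{eq:moments}.
Hence $\tilde U=U$.
\end{proof}

\subsubsection{Onsager-type inequality}

Put $\kappa_n:=\kappa$ for $n\le N+1$ and $\kappa_n:=0$ for $n\ge N+2$. The
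following is a form of \cite[Lemma~4.3]{LRV23}, which we prove directly by
grouping the charges into clusters.

\begin{lemma}\label{lem:onsager}
For $n=|\xi|\ge1$ and $0<s\le r\le1$,
\[
H_r(\xi)\,e^{-\Ec_{s,r}(\xi)}\le Cn\,(s/r)^{\kappa_n}.
\]
\end{lemma}

\begin{proof}
For $n\ge N+2$, use $H_r\le n$ and $\Ec_{s,r}\ge0$. Let $n\le N+1$, so that
constants may depend on $n$.

The \emph{$u$-clusters} are the connected components of the graph on $[n]$ that
joins $j$ to $l$ when $|x_j-x_l|\le u$. Let $e_{jl}(u)$ be the indicator that $j$
and $l$ lie in the same $u$-cluster. With $\rho:=|x_j-x_l|$, we have
$e_{jl}(u)=1$ for $u\ge\rho$ and $e_{jl}(u)=0$ for $u<\rho/n$. Comparing with
$\one_{u\ge\rho}$ and rescaling $u=\rho v$ when $\rho>0$, we find
\[
\int_0^1\big|G_u(x_j-x_l)-e_{jl}(u)\big|\frac{\mathrm du}{u}
\le\frac{m^2}{2}+\int_0^\infty\big|e^{-1/(4v^2)}-\one_{v\ge1}\big|\frac{\mathrm dv}{v}
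+\log n\le C .
\]
Therefore
\[
\Ec_{s,r}(\xi)\ge b\int_s^rQ(u)\frac{\mathrm du}{u}-C,\qquad
Q(u):=\sum_{j,l}\sigma_j\sigma_le_{jl}(u)=\sum_{u\text{-clusters }B}\xi_B(1)^2 .
\]
If $Q(u)=0$, every $u$-cluster is neutral. Then $n$ is even, so $n\le N$, and
matching charges within clusters gives $W(\xi)\le n^2u$. As $Q$ takes
nonnegative integer values, it follows that $Q(u)\ge1$ for all
$u<\ell:=W(\xi)/n^2$.

Let $t:=\min(r,\max(s,\ell))$. Then $Q\ge1$ on $(s,t)$, so
$e^{-\Ec_{s,r}(\xi)}\le C(s/t)^b$. Also $H_r(\xi)\le n^2t/r$, because either
$t=r$ or $t\ge\ell$. Finally, $(s/t)^b(t/r)\le(s/r)^\kappa$.
\end{proof}

\subsubsection{Interaction of two configurations}

\begin{lemma}\label{lem:young}
Let $\xi'+a$ be the translate of $\xi'$ by $a\in\R^d$. For all $\xi,\xi'$ and
$s>0$,
\[
\int_{\R^d}\big|\langle\xi,\xi'+a\rangle_s^0\big|\dd a
\le(4\pi)^{d/2}s^d\,H_s(\xi)\,H_s(\xi').
\]
\end{lemma}

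\begin{proof}
Let $g$ be the centered Gaussian density with covariance $s^2\,\mathrm{Id}$, and
put $g_\xi:=\sum_j\sigma_jg(\cdot-x_j)$. Then
\[
\langle\xi,\xi'+a\rangle_s^0=(4\pi s^2)^{d/2}\int g_\xi(y)\,g_{\xi'}(y-a)\dd y .
\]
By Young's inequality it suffices to show $\|g_\xi\|_{L^1}\le H_s(\xi)$. The
bound by $|\xi|$ is clear. The bound by $W(\xi)/s$ follows by summing
$\|g(\cdot-x)-g(\cdot-x')\|_{L^1}\le|x-x'|\,\|\partial_1g\|_{L^1}\le|x-x'|/s$
over an optimal matching.
\end{proof}

\subsubsection{The induction}

Write $A_n(r):=\|H_r\bar U_r\|_n$. By \eqref{eq:explicit} with $n=1$, we have
$A_1(r)\le a_1r^{-b}=a_1r^{\delta-d}$ for a constant $a_1$. For $n\ge2$,
Lemmas~\ref{lem:recursion} and~\ref{lem:onsager} give
\[
H_r(\xi)\bar U_r(\xi)\le Cn\int_0^r\Big(\frac sr\Big)^{\kappa_n}
\sum_{\emptyset\ne I\subsetneq[n]}\big|\langle\xi_I,\xi_{I^c}\rangle_s^0\big|\,
\bar U_s(\xi_I)\,\bar U_s(\xi_{I^c})\frac{\mathrm ds}{s}.
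\]
Take the norm $\|\cdot\|_n$. The summand is symmetric in $I$ and $I^c$, so in
estimating it we may suppose that $1\in I$. Write $\xi_{I^c}=\xi'+a$, where the
first point of $\xi'$ is the origin, and integrate over $a$ first, using
Lemma~\ref{lem:young}. If $|I|=j$, the summand then has norm at most
$(4\pi)^{d/2}s^d\binom nj^{-1}A_j(s)A_{n-j}(s)$. Hence
\begin{equation}\label{eq:closed}
A_n(r)\le Cn\int_0^r\Big(\frac sr\Big)^{\kappa_n}s^d
\sum_{j=1}^{n-1}A_j(s)A_{n-j}(s)\frac{\mathrm ds}{s}.
\end{equation}
By \eqref{eq:exponents}, $\gamma_n:=n\delta-d+\kappa_n$ is positive for every
$n\ge2$. Since $\gamma_n/n\to\delta$, the ratios $n/\gamma_n$ are bounded. If
$A_j(s)\le a_js^{j\delta-d}$ for all $j<n$ and $s\le1$, then \eqref{eq:closed}
yields
\[
A_n(r)\le\frac{Cn}{\gamma_n}\,r^{n\delta-d}\sum_{j=1}^{n-1}a_ja_{n-j}
\le a_nr^{n\delta-d},\qquad a_n:=C_1\sum_{j=1}^{n-1}a_ja_{n-j},
\]
with $C_1\ge1$ independent of $n$. This is the Catalan recursion, so
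$a_n=C_1^{n-1}a_1^n\frac1n\binom{2n-2}{n-1}\le(4C_1a_1)^n$. \qed

\section{Analysis of the renormalized partition function}\label{sec:partition}

Fix $R\ge1$ and a compact set $K\supset\Lambda$. Let $r=r(R)$ be given by
Theorem~\ref{thm:mayer}, and let $\eps<r$. Constants may now depend on $R$ and
$K$. Let $\Bc$ be the set of pairs $(\eta,h)$ with $|\eta|\le R\one_K$,
$h\in C^1(\R^d;\C)$ and $\|h\|_{C^1}:=\|h\|_\infty+\|\nabla h\|_\infty\le R$.
Define
\begin{equation}\label{eq:Y}
P(\eta):=\int\chi(\xi)\,\eta^\xi\,U_r(\xi)\dd\xi,\qquad
Y(\eta,h):=e^{-P(\eta)}\,\E_{m,\eps}\big[e^{O(\eta e^{i\sigma h})}\big],
\end{equation}
where $\eta e^{i\sigma h}$ is the function
$(x,\sigma)\mapsto\eta(x,\sigma)e^{i\sigma h(x)}$. Note that $P$ is a polynomial
in $\eta$ of degree at most $N$, and that it does not involve $h$.

\begin{theorem}[Convergence of the partition function]\label{thm:Y}
\leavevmode
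\begin{enumerate}
\item $|Y|\le C$ on $\Bc$, and $Y(z\one_\Lambda,0)\ge1/C$ for $z\in[-R,R]$.
\item If $(\eta,h_{m,\eps})\in\Bc$ and $\lims h_{m,\eps}$ exists pointwise, then
$\lims Y(\eta,h_{m,\eps})$ exists. If $m_*=0$, this limit is unchanged when
$\eta$ is replaced by $-\eta$.
\item Suppose that the pair in part 2 depends linearly on a parameter $\alpha$,
and that the assumptions of part 2 hold for all $\alpha$ in an open subset of
$\C^J$. Then on that set $Y$ is holomorphic in $\alpha$ and converges locally
uniformly, together with all its derivatives.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:Y}}

\emph{Uniform bounds.} Condition on $\psi$ and apply \eqref{eq:mayer} with
$\theta=\psi+h$. This gives
\[
Y(\eta,h)=\E e^S,\qquad S:=\int\eta^\xi\,U_r(\xi)\,T(\xi)\dd\xi,\qquad
T(\xi):=e^{i\xi(\psi+h)}-\chi(\xi).
\]
We claim that for every $p\ge1$, with norms taken in the probability space,
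\begin{equation}\label{eq:T}
\|T(\xi)\|_{L^p}\le(\sqrt b+R)\sqrt p\;e^{R|\xi|}H_r(\xi).
\end{equation}
If $\chi(\xi)=0$, this holds because $H_r(\xi)\ge1$. If $\chi(\xi)=1$, then
$|\xi|\ge2$ and $|T(\xi)|\le e^{R|\xi|}\min(2,|\xi(\psi+h)|)$. Uniformly in the
mass,
\[
\E\big[(\psi(x)-\psi(y))^2\big]
\le4b\int_r^\infty\big(1-e^{-|x-y|^2/(4u^2)}\big)\frac{\mathrm du}{u}
\le\frac{b\,|x-y|^2}{r^2}.
\]
A centered Gaussian variable $X$ satisfies
$\|X\|_{L^p}\le\sqrt p\,\|X\|_{L^2}$. Summing over an optimal matching therefore
gives $\|\xi(\psi+h)\|_{L^p}\le(\sqrt{pb}+R)W(\xi)/r$, and \eqref{eq:T} follows.

Now expand the exponential:
\begin{equation}\label{eq:series}
Y(\eta,h)=1+\sum_{p\ge1}\frac1{p!}\int\!\cdots\!\int
\E\Big[\prod_{j=1}^pT(\xi_j)\Big]\prod_{j=1}^p\eta^{\xi_j}U_r(\xi_j)\dd\xi_j .
\end{equation}
By H\"older's inequality and \eqref{eq:T}, the $p$th integrand is bounded by
\begin{equation}\label{eq:majorant}
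\big((\sqrt b+R)\sqrt p\,\big)^p\prod_{j=1}^p
(Re^R\one_K)^{\xi_j}H_r(\xi_j)\bar U_r(\xi_j),
\end{equation}
even if absolute values are put inside the expectation. This majorant does not
depend on $m$, $\eps$, $\eta$ or $h$. With $A:=(\sqrt b+R)M$, its total
contribution to \eqref{eq:series} is $\sum_{p\ge1}(A\sqrt p)^p/p!<\infty$. This
justifies the expansion and bounds $|Y|$.

If $\eta=z\one_\Lambda$ with $z$ real and $h=0$, reversing all signs shows that
$S$ is real. Since $\E|S|\le A$, Jensen's inequality gives $Y\ge e^{-A}$.

\medskip\noindent
\emph{Convergence.} In view of \eqref{eq:majorant}, we only need the integrands
in \eqref{eq:series} to converge almost everywhere. The factors $U_r$ do so by
Theorem~\ref{thm:mayer}. For $I\subset[p]$, let $\xi^I$ be the concatenation of
the $\xi_j$ with $j\in I$. Then
\begin{equation}\label{eq:product}
\E\Big[\prod_{j=1}^pT(\xi_j)\Big]=\sum_{I\subset[p]}
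e^{i\xi^I(h)}\,e^{-\Ec_{r,\infty}(\xi^I)}\prod_{j\notin I}\big(-\chi(\xi_j)\big),
\end{equation}
where both exponentials equal $1$ for $I=\emptyset$. The energy
\[
\Ec_{r,\infty}(\xi)=b\int_r^\infty e^{-m^2u^2}\langle\xi,\xi\rangle_u^0\frac{\mathrm du}{u}
\]
has a limit in $[0,\infty]$ as $m\to m_*$. This follows from dominated
convergence if $m_*>0$ and from monotone convergence if $m_*=0$. Thus
\eqref{eq:product} converges, and so does $Y$.

Let $m_*=0$. Since $\langle\xi,\xi\rangle_u^0\to\xi(1)^2$ as $u\to\infty$, the
limiting energy is infinite unless $\xi$ is neutral. A term of
\eqref{eq:product} can therefore survive only if $\xi^I$ and all $\xi_j$ with
$j\notin I$ are neutral. In that case $\sum_j|\xi_j|$ is even, so the limit of
\eqref{eq:series} is even in $\eta$.

\medskip\noindent
\emph{Analyticity.} For fixed cutoffs, $O(\eta e^{i\sigma h})$ is holomorphic in
$\alpha$ and bounded uniformly in the field, and $P(\eta)$ is a polynomial. So
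$Y$ is holomorphic. By parts 1 and 2 it is uniformly bounded and converges
pointwise, and Vitali's theorem gives part 3. \qed

\subsection{The counterterms: proof of Theorem \ref{thm:A}}

For $|z_+|,|z_-|<R$, put
$\eta:=z_+\one_{\Lambda\times\{1\}}+z_-\one_{\Lambda\times\{-1\}}$ and
$y(z_+,z_-):=Y(\eta,0)$. Then $y(0,0)=1$. For a power series in $(z_+,z_-)$, let
$\Pi$ keep only the monomials $(z_+z_-)^j$ with $1\le j\le N/2$. The polynomial
$P(\eta)$ consists of such monomials, so
\[
\Pi\log\E_{m,\eps}\big[e^{z_+O^++z_-O^-}\big]=P(\eta)+\Pi\log y .
\]
At $z_+=z_-=z$, the left side is the sum in \eqref{eq:ZR}. Hence $P$ cancels and
\begin{equation}\label{eq:key}
\Zc_R(z|m,\eps)=y(z,z)\,\exp\big(-(\Pi\log y)(z,z)\big).
\end{equation}
The finitely many coefficients of $\Pi\log y$ are fixed polynomials in the Taylor
coefficients of $y$ at the origin, and these converge by Theorem~\ref{thm:Y}.
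So \eqref{eq:key} converges locally uniformly for $|z|<R$. Its left side does
not depend on $R$, which is arbitrary. The limit is therefore entire.

The moments of $O^\pm$ and the coefficients of $P$ are real, so $\Pi\log y$ has
real coefficients. Positivity on $\R$ now follows from the lower bound in
Theorem~\ref{thm:Y}. Finally, $(\Pi\log y)(z,z)$ is even in $z$, and so is
$\lims y(z,z)$ when $m_*=0$. \qed

\section{Correlation functions and the existence of the field}\label{sec:correlations}

Let $f\in C_c^\infty(\R^d;\C)$, with $\int f=0$ if $m_*=0$, and put
\[
h_f:=\sqrt\beta\,K_\eps^m*f,\qquad v(f):=\E_{m,\eps}\big[\vp(f)^2\big].
\]
By Lemma~\ref{lem:free}, $h_f$ is bounded in $C^1$, and both $h_f$ and $v(f)$
converge. The formula for Gaussian exponential moments gives
\[
\E_{m,\eps}\big[e^{\vp(f)+i\sqrt\beta\xi(\vp)}\big]
=e^{v(f)/2}\,e^{i\xi(h_f)}\,\E_{m,\eps}\big[e^{i\sqrt\beta\xi(\vp)}\big].
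\]
Applying it to each term of the power series of $e^{O(\eta)}$, we obtain the
Cameron--Martin identity
\begin{equation}\label{eq:CM}
\E_{m,\eps}\big[e^{\vp(f)+O(\eta)}\big]=e^{v(f)/2+P(\eta)}\,Y(\eta,h_f).
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}}

Fix $\rho>0$. For $|z|<\rho$ and $|\mu_j|,|\nu_l|<1$, put
\[
\eta:=z\one_\Lambda+\sum_{j=1}^n\mu_jf_j,\qquad f:=-\sum_{l=1}^k\nu_lD_lg_l .
\]
Then $\int f=0$. Choose $K$ and $R\ge\rho$ so that $(\eta,h_f)\in\Bc$ for all
these parameters. Let $\partial$ denote
$\partial_{\mu_1}\cdots\partial_{\mu_n}\partial_{\nu_1}\cdots\partial_{\nu_k}$
evaluated at $\mu=\nu=0$. Our assumptions imply $n+k\ge1$, so $\partial$
annihilates $\log\Zc_0(z|m,\eps)$. Thus \eqref{eq:CM} gives
\begin{equation}\label{eq:corr}
\Cc^{n,k}(z|m,\eps)=\partial\log\E_{m,\eps}\big[e^{\vp(f)+O(\eta)}\big]
=\tfrac12\partial v(f)+\partial P(\eta)+\partial\log Y(\eta,h_f).
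\end{equation}
The middle expression also defines the left side for complex $z$, away from the
zeros of $\Zc_0$. We consider the three terms on the right in turn.

The first term converges, since $v(f)$ is a quadratic form in $\nu$ with
convergent coefficients.

The second term vanishes if $k\ge1$, because $P(\eta)$ does not depend on $\nu$.
It vanishes if $n>N$, because $P$ has degree at most $N$. In the remaining case,
$n=N$ and $k=0$, it equals
\[
\sum_{\sigma\in\{\pm1\}^N}\int_{\R^{Nd}}\chi(\xi)\,U_r(\xi)\prod_{j=1}^Nf_j(x_j,\sigma_j)\dd x .
\]
The supports are then a positive distance apart, so $H_r$ is bounded below on
the domain of integration. Parts 1 and 3 of Theorem~\ref{thm:mayer} give
dominated convergence.

The third term is a polynomial in derivatives of $Y$, divided by
$Y(z\one_\Lambda,0)^{n+k}$. By Theorem~\ref{thm:Y}, the numerator and the
denominator converge locally uniformly in $|z|<\rho$. By \eqref{eq:key}, the
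limit of the denominator vanishes only at zeros of $\Zc_R(\cdot|m_*)$.

As $\rho$ is arbitrary, $\Cc^{n,k}(z|m,\eps)$ converges locally uniformly on
$\Omega$, which contains $\R$ by Theorem~\ref{thm:A}. This proves parts 1 and~2.
The derivatives at $z=0$ converge as well. By the first equality in
\eqref{eq:corr}, the $q$th derivative at fixed cutoffs is the free cumulant in
part~3. \qed

\subsection{Proof of Theorem \ref{thm:C}}

For $w$ in any given disc, take $R$ large enough and apply \eqref{eq:CM} twice.
The factors $e^{P(z\one_\Lambda)}$ cancel, leaving
\begin{equation}\label{eq:laplace}
\E_{\sG(z|m,\eps)}\big[e^{w\vp(f)}\big]
=e^{w^2v(f)/2}\,\frac{Y(z\one_\Lambda,wh_f)}{Y(z\one_\Lambda,0)} .
\end{equation}
By Theorem~\ref{thm:Y} and Lemma~\ref{lem:free}, this converges locally
uniformly in $w$, and the limit is even in $z$ if $m_*=0$. In particular, the
limit is entire in $w$.

Let $\|\cdot\|_*$ be the norm in Lemma~\ref{lem:free}. For $\|f\|_*\le1$ and
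$|w|\le1$, that lemma and part 1 of Theorem~\ref{thm:Y} bound \eqref{eq:laplace}
by a constant independent of $f$. The Schwarz lemma, applied to
$w\mapsto L_z(wf)-1$, then gives
\[
|L_z(if)-1|\le C\|f\|_*\qquad\text{whenever }\|f\|_*\le1 .
\]
So $f\mapsto L_z(if)$ is continuous at $0$. On real test functions it is
positive definite, being a limit of characteristic functionals.

Minlos' theorem \cite[Chapter~IV]{GV64} states that a positive definite
functional on the real space $\Dc(\R^d)$, continuous and equal to $1$ at the
origin, is the characteristic functional of a probability measure on
$\Dc'(\R^d)$. This settles the case $m_*>0$. If $m_*=0$, fix a real test function
$f_0$ with $\int f_0=1$, apply the theorem to
$f\mapsto L_z\big(i(f-f_0\int f)\big)$, and take the image of the resulting
measure in $\Dc'(\R^d)/\R$. \qed

\appendix

\section{Cumulants and the exponential formula}

Joint cumulants are defined recursively by
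\[
\E\Big[\prod_{j=1}^nX_j\Big]=\sum_\pi\prod_{B\in\pi}\E^T\Big[\prod_{j\in B}X_j\Big],
\]
the sum being over the partitions of $[n]$. They are multilinear and are
polynomials in the moments. When the $X_j$ have exponential moments, their joint
cumulant is $\partial_{t_1}\cdots\partial_{t_n}\log\E e^{\sum_jt_jX_j}$ at $t=0$.

If $F$ is a symmetric function of configurations with $\int|F|\dd\xi<\infty$,
then
\begin{equation}\label{eq:expformula}
\exp\Big(\int F\dd\xi\Big)=1+\int\sum_\pi\prod_{B\in\pi}F(\xi_B)\dd\xi .
\end{equation}
To see this, expand the left side and note that $[n]$ has
$n!/(n_1!\cdots n_p!)$ ordered partitions into blocks of sizes
$n_1,\dots,n_p$. Absolute convergence permits the rearrangement.

\section{The covariance of the free field}

\begin{lemma}\label{lem:free}
On the space of $f\in C_c^\infty(\R^d;\C)$, with $\int f=0$ if $m_*=0$,
\[
\|f\|_*:=\|f\|_{L^1}+\int_{\R^d}
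\frac{(1+|\omega|)\,|\hat f(\omega)|}{(m_*^2+|\omega|^2)^{d/2}}\dd\omega
\]
is a continuous norm. We have $\|h_f\|_{C^1}\le C\|f\|_*$ and
$|v(f)|\le C\|f\|_*^2$. The limit $\lims h_f$ exists uniformly on $\R^d$, and
$\lims v(f)$ exists.
\end{lemma}

\begin{proof}
The integral converges at infinity because $\hat f$ decays rapidly. If $m_*=0$,
it converges at the origin because
$|\hat f(\omega)|\le|\omega|\int|x||f(x)|\dd x$. These bounds also give
continuity. Since $m\ge m_*/2$,
\[
0\le\widehat{K_\eps^m}(\omega)
=\int_{\eps^2}^\infty(4\pi s)^{d/2-1}e^{-s(m^2+|\omega|^2)}\dd s
\le\frac{C}{(m_*^2+|\omega|^2)^{d/2}},
\]
and $\lims\widehat{K_\eps^m}(\omega)$ exists for $\omega\ne0$. The claims on
$h_f$ follow from Fourier inversion and dominated convergence. Those on $v(f)$
follow from $v(f)=\beta^{-1/2}\int f\,h_f$.
\end{proof}

\end{document}
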